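# Same-cluster queries and running means: a short proof of the (1+ε)-approximation for k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ailon, Bhattacharya, Jaiswal and Kumar proved that Euclidean $k$-means can be approximated within a factor $1+\varepsilon$ using $O(k^9/\varepsilon^4)$ same-cluster queries and $O(ndk^9/\varepsilon^4)$ time. We give a short, self-contained proof, with $k^3/\varepsilon^2$ in place of $k^9/\varepsilon^4$. The algorithm is a single loop: draw a point by $D^2$-sampling, ask for its cluster, and add it to that cluster's weighted running mean. While the cost is high, the updates must take large steps on average, and a potential function shows that they cannot do so for long.

## 1. Introduction

Let $X\subset\mathbb R^d$ consist of $n$ points. For a set $C$ of centers, write

$$D(x)=\min_{c\in C}\|x-c\|^2,\qquad \Phi(C)=\sum_{x\in X}D(x).$$

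The $k$-means problem is to minimize $\Phi(C)$ over sets of at most $k$ centers. A *same-cluster oracle* for a partition $X_1,\dots,X_k$ of $X$ tells us whether two given points lie in the same part. Let $\mu_j$ be the centroid of $X_j$, ignoring empty parts. The cost of the partition is

$$\Delta=\sum_j\sum_{x\in X_j}\|x-\mu_j\|^2 .$$

For an optimal clustering, $\Delta$ is the optimal $k$-means cost.

Ashtiani, Kushagra and Ben-David [3] introduced this model and studied it under a margin assumption. The main theorem of Ailon, Bhattacharya, Jaiswal and Kumar makes no assumption on the data.

**Theorem A** ([1], "Main result: query algorithm"). *Let $0<\varepsilon\le 1/2$. Given a same-cluster oracle for an optimal clustering, one can find $k$ centers $C$ with $\Phi(C)\le(1+\varepsilon)\Delta$, with probability at least $0.99$, using $O(k^9/\varepsilon^4)$ queries and $O(ndk^9/\varepsilon^4)$ time.*

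We prove the following, which contains Theorem A. In both theorems, time is counted in arithmetic operations.

**Theorem 1.** *Let $0<\varepsilon\le 1/2$. Given a same-cluster oracle for any partition $X_1,\dots,X_k$, optimal or not, one can find $k$ centers $C$ with $\Phi(C)\le(1+\varepsilon)\Delta$, with probability at least $0.99$, using $O(k^3/\varepsilon^2)$ queries and $O(ndk^3/\varepsilon^2)$ time.*

Sections 2 and 3 contain the whole proof. Section 4 is an optional refinement, showing that the same algorithm needs only $O(k^2/\varepsilon^2+k^2\log k/\varepsilon)$ queries. The lower bound and the faulty-oracle extension in [1] are separate theorems, which we do not treat.

### Previous work

**The original proof** [1] recovers the clusters one at a time. It first assumes that the instance is "irreducible", and deduces a lower bound on the sampling probability of every point in an unrecovered cluster. Each phase then finds a heavy cluster, finds a suitable reference point in it, and simulates uniform samples by rejection. Chernoff bounds and the sampling lemma of Inaba, Katoh and Imai control each phase, and an induction combines the phases. A final reduction removes the irreducibility assumption.

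**Later work** changes either the guarantee or the assumptions.

- Li, Song and Zhang [12] refine the rejection-sampling scheme. With $\tilde O(k^3/\varepsilon^4)$ queries to an arbitrary partition, they approximate the centroids of a set of clusters that can serve each remaining cluster cheaply.
- Chien, Pan and Milenkovic [7] use plain uniform sampling. Their bound is $O(\alpha k^3/\varepsilon)$ queries, where $\alpha=n/(k\min_j|X_j|)$ can grow with $n$.
- Gamlath, Huang and Svensson [10] also classify most points correctly. Their query bounds grow with the dimension, and their algorithm that avoids a dependence on $n$ starts from a $(1+\varepsilon)$-approximation.
- Ergun et al. [9] use $\tilde O(k/\varepsilon)$ noisy labels. They assume that clusters are large enough, and sample each point at a rate determined by the size of its class.

**Coresets** give another route to Theorem A. Label the points of an $\varepsilon$-coreset and output the weighted centroid of each class. On the coreset, these centroids cost no more than the optimal centers, so they are nearly optimal on $X$. With the best coresets [8, 5], this takes $\tilde O(k^2\varepsilon^{-2}\min(\sqrt k,\varepsilon^{-2}))$ queries. The deduction is short, but the difficulty sits in the coreset theorem. That theorem controls all $k$-tuples of centers simultaneously in arbitrary dimension, and its proof uses a preliminary approximation algorithm, nets and chaining.

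### What is new

Our proof never shows that any individual center is close to a true centroid, and it never controls all center sets at once. It therefore needs no irreducibility, phases, rejection sampling, preliminary approximation, Chernoff bounds or union bounds. It quotes only the triangle, Cauchy–Schwarz and Markov inequalities.

Several ingredients are standard. $D^2$-sampling is the rule used by $k$-means++ [2]. The update is MacQueen's running mean [13], with the inverse-probability weights of importance sampling. Lemma 1 uses the weighted running-variance identity [14], in the manner of regret bounds for online mean estimation [4]. Lemma 2 is a form of the total-sensitivity bound of Langberg and Schulman [11], which we prove in full.

To our knowledge, the algorithm that combines these ingredients and the potential argument of Lemma 3 are new. That lemma is in the spirit of a principle from smoothed online learning [6]: adaptively chosen distributions that are dominated by one fixed measure can only rarely produce surprising samples.

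## 2. The algorithm

The algorithm keeps centers $C=\{c_1,\dots,c_k\}$ and weights $W_1,\dots,W_k$.

> Start with every $c_j$ at the origin and every $W_j=0$. Repeat the following round $T$ times, stopping early if $\Phi(C)=0$.
>
> 1. Draw $x\in X$ with probability $p(x)=D(x)/\Phi(C)$, and let $w_x=1/p(x)$.
> 2. Use the oracle to find the index $j$ with $x\in X_j$.
> 3. With *step size* $h=w_x/(W_j+w_x)$, set $c_j\leftarrow(1-h)c_j+hx$ and $W_j\leftarrow W_j+w_x$.
>
> Return the cheapest set $C$ seen.

Thus, once $X_j$ has been visited, $c_j$ is the weighted mean of the points drawn from it.

For step 2, keep one representative of each part seen so far, and number the parts in order of first appearance. All unvisited indices are in the same state, so this produces the same center sets as any fixed numbering. The analysis uses a fixed numbering. Each round takes at most $k$ queries and $O(ndk)$ time.

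## 3. Proof of Theorem 1

Call a round *bad* if it and all earlier rounds begin with $\Phi(C)>(1+\varepsilon)\Delta$. Let $N\le T$ be the number of bad rounds. Let $h_t$ be the step size in round $t$, and put

$$H=\sum_{t\le N}h_t .$$

We bound $\mathbb E H$ from below and from above in terms of $\mathbb E N$.

Whether a round is bad is determined before its point is drawn. So in the expectation of a sum over bad rounds, we may replace each term by its conditional expectation given the earlier rounds. All random variables take finitely many values.

### While the cost is high, steps are large

**Lemma 1.** $\displaystyle \mathbb E H\ge\frac{\varepsilon}{1+\varepsilon}\,\mathbb E N$.

*Proof.* Let $V=\sum_jW_j\|c_j-\mu_j\|^2$. Suppose that a round draws $x\in X_j$. Take $u=c_j-\mu_j$ and $v=x-\mu_j$ in the identity

$$\|(1-h)u+hv\|^2=(1-h)\|u\|^2+h\|v\|^2-h(1-h)\|u-v\|^2,$$

and multiply by $W_j+w_x$. This shows that the round changes $V$ by

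$$w_x\|x-\mu_j\|^2-(1-h)\,w_x\|x-c_j\|^2 .$$

The first term has conditional expectation at most $\Delta$, because $p(x)w_x=1$ for every point that can be drawn. In the second term, $w_x\|x-c_j\|^2\ge w_xD(x)=\Phi(C)$.

Now $V$ starts at $0$ and is never negative. Writing $\Phi_t$ for the cost at the start of round $t$ and summing over bad rounds, we get

$$\mathbb E\sum_{t\le N}(1-h_t)\,\Phi_t\ \le\ \Delta\,\mathbb E N .$$

Every $\Phi_t$ in this sum exceeds $(1+\varepsilon)\Delta$. If $\Delta>0$, we obtain $(1+\varepsilon)\,\mathbb E[N-H]\le\mathbb E N$, which is the claim. If $\Delta=0$, every $h_t$ in the sum must equal $1$, so $H=N$. ∎

### Steps cannot stay large for long

The sampling distribution changes in every round, but it stays below one fixed function of small total mass. This function is used only in the analysis. For $x\in X_j$, define

$$s(x)=\frac{3\|x-\mu_j\|^2}{\Delta}+\frac{6}{|X_j|},$$

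reading the first term as $0$ if $\Delta=0$. Then $\sum_x s(x)\le 3+6k\le 9k$.

**Lemma 2.** *In every bad round, $p(x)\le s(x)$ for all $x\in X$.*

*Proof.* For $x,y\in X_j$, go from $x$ to $\mu_j$, then to $y$, and then to the center nearest $y$. The triangle and Cauchy–Schwarz inequalities give

$$D(x)\le3\|x-\mu_j\|^2+3\|y-\mu_j\|^2+3D(y).$$

Averaging over $y\in X_j$ gives $D(x)\le3\|x-\mu_j\|^2+3(\Delta+\Phi(C))/|X_j|$. Divide by $\Phi(C)$ and use $\Phi(C)>\Delta$. ∎

**Lemma 3.** $(\mathbb E H)^2\le18k^2\,\mathbb E N$.

*Proof.* Consider the potential

$$P=\sum_j\sum_{y\in X_j}\frac1{W_j+1/s(y)} .$$

It starts at $\sum_y s(y)\le9k$. Its terms are positive and never increase.

Condition on the history before a bad round, and let $x$ and $y$ range over the points of positive probability in that round. For $x\in X_j$, put $a_x=W_j+w_x$, and let $\eta_j=\sum_{x\in X_j}1/a_x$. Drawing $x$ gives step size $w_x/a_x$. Since $p(x)w_x=1$, the expected step size is

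$$\bar h=\sum_j\eta_j .$$

Let $x,y\in X_j$ and $b=W_j+1/s(y)$. We have $b\le a_y$ by Lemma 2, and clearly $w_x\le a_x$. So if $x$ is drawn, the term of $P$ indexed by $y$ falls by

$$\frac1b-\frac1{b+w_x}=\frac{w_x}{b\,(b+w_x)}\ \ge\ \frac{w_x}{a_y(a_x+a_y)} .$$

Multiplying by $p(x)$ and summing, we see that the expected fall of $P$ is at least

$$\sum_j\sum_{x,y\in X_j}\frac1{a_y(a_x+a_y)}
=\frac12\sum_j\sum_{x,y\in X_j}\frac1{a_xa_y}
=\frac12\sum_j\eta_j^2\ \ge\ \frac{\bar h^2}{2k}.$$

The first equality averages the terms for $(x,y)$ and $(y,x)$. The last step is Cauchy–Schwarz.

The total fall of $P$ is at most $9k$. Hence $\mathbb E\sum_{t\le N}\bar h_t^2\le18k^2$, where $\bar h_t$ is the value of $\bar h$ in round $t$. By Cauchy–Schwarz again,

$$(\mathbb E H)^2=\Big(\mathbb E\sum_{t\le N}\bar h_t\Big)^2\le\mathbb E N\cdot\mathbb E\sum_{t\le N}\bar h_t^2\le18k^2\,\mathbb E N. \qquad\blacksquare$$

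### Conclusion

Lemmas 1 and 3 together give

$$\mathbb E N\le18k^2(1+1/\varepsilon)^2 .$$

Take $T=\lceil1800\,k^2(1+1/\varepsilon)^2\rceil$. If the output costs more than $(1+\varepsilon)\Delta$, then all $T$ rounds were bad. By Markov's inequality, this has probability at most $\mathbb E N/T\le0.01$. The algorithm always uses at most $kT=O(k^3/\varepsilon^2)$ queries and $O(ndkT)=O(ndk^3/\varepsilon^2)$ time. This proves Theorem 1, and hence Theorem A. ∎

## 4. A sharper count for the same algorithm

This section is not needed for Theorem 1. It saves almost a factor of $k$ by treating the two terms of $s$ separately.

**Theorem 2.** *The guarantee of Theorem 1 holds with $T=O(k/\varepsilon^2+k\log k/\varepsilon)$ rounds, and so with $O(k^2/\varepsilon^2+k^2\log k/\varepsilon)$ queries.*

*Proof.* Write $\nu=\mathbb E N$. Call $x\in X_j$ *outer* if $s(x)>12/|X_j|$, and *inner* otherwise. Split $H=H_{\rm out}+H_{\rm in}$ according to the type of the point drawn.

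For an outer point, the first term of $s(x)$ is the larger of the two. So $s$ sums to at most $6$ over the outer points. Repeat the proof of Lemma 3 with $x$ and $y$ restricted to outer points, including in the definition of $P$. Drawing an inner point cannot increase this potential, and its initial value is now at most $6$. We obtain

$$\mathbb E H_{\rm out}\le\sqrt{12k\nu}.$$

Next put $m_j=|X_j|/12$. By Lemma 2, an inner point $x\in X_j$ drawn in a bad round has $w_x\ge m_j$. Using $1-1/z\le\ln z$, its step size satisfies

$$h=\frac{w_x}{W_j+w_x}\le\frac{2w_x}{m_j+W_j+w_x}\le2\ln\frac{m_j+W_j+w_x}{m_j+W_j}.$$

The right side is also nonnegative when $x$ is outer. Summing it over all bad rounds and telescoping gives

$$H_{\rm in}\le2\sum_j\ln(1+W_j^*/m_j),$$

where $W_j^*$ is the value of $W_j$ after round $N$. Each round adds at most $|X_j|$ to $W_j$ in conditional expectation, so $\mathbb E W_j^*\le|X_j|\,\nu$. Jensen's inequality then gives $\mathbb E H_{\rm in}\le2k\ln(1+12\nu)$.

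By Lemma 1,

$$\nu\le(1+1/\varepsilon)\left(\sqrt{12k\nu}+2k\ln(1+12\nu)\right).$$

So either $\nu\le48k(1+1/\varepsilon)^2$ or $\nu\le4k(1+1/\varepsilon)\ln(1+12\nu)$. The second case forces $\nu=O((k/\varepsilon)\log(k/\varepsilon))$. Since $\ln(1/\varepsilon)\le1/\varepsilon$, both cases give $\nu=O(k/\varepsilon^2+k\log k/\varepsilon)$, whatever the value of $T$. Take $T$ to be at least $100$ times this bound and apply Markov's inequality as before. ∎
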